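\documentclass[prb,preprint,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Universal two-sided bounds on the localization length of isotopically
disordered harmonic chains at arbitrary frequency, cross section, and
concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localization length $\xi$ of a harmonic chain with independent random masses
is determined to within universal factors. If $\xi_*$ is the length given by the
coherent potential approximation, then $\xi_*/2\le\xi\le570\,\xi_*$ at every
frequency and for every mass distribution with a finite logarithmic moment. The
same bounds hold for the one-dimensional Anderson model. When the wave in the
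effective medium is weakly damped and nonresonant, the relative error of $\xi_*$
tends to zero, uniformly in impurity cross section and concentration. For binary
disorder, $\xi_*$ follows from a cubic equation. The additive formula of Snyder
and Kirkpatrick is recovered at long wavelength for fixed masses, but it can
underestimate $\xi$ by an unbounded factor when the impurities are heavy. An
example with light impurities shows that the constant $570$ cannot be replaced
by a number smaller than $3$.
\end{abstract}
\maketitle

\section{Introduction}

Waves in a harmonic chain with random masses are exponentially localized. With
binary disorder, the localization length depends on the frequency, the impurity
cross section, and the impurity concentration $c$. Snyder and Kirkpatrick
\cite{SK} applied the resistivity scaling law \cite{ATAF} near $c=0$ and near
$c=1$, and proposed the sum of the two resulting lengths as an approximation for
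all $c$. They supported this formula with an electrical analogy and with
numerical data.

In this work, the additive formula is replaced by one whose error is bounded for
all values of the parameters. Earlier asymptotic results each require a limit:
low frequency \cite{MI}, weak scattering \cite{DG,PF,CSR}, strong disorder
\cite{ACS,MM}, or a low concentration of impurities of fixed strength \cite{SB}.
Outside these limits there are one-sided estimates. These include the upper
bounds of Kostrykin and Schrader for continuum models \cite{KS}, and the lower
bounds on the Lyapunov exponent of Shubin, Vakilian, and Wolff \cite{SVW}.
Recently, Pastur and Shamis \cite{PS} proved positivity of the exponent uniformly
in energy, with a constant that depends on the distribution. None of these
results fixes the order of magnitude for all distributions and frequencies at
once.

The formula used here is the coherent potential approximation (CPA) of Soven and
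Taylor \cite{Soven,Taylor}, and the formula itself is not new. Avgin
\cite{Avgin} obtained the CPA Lyapunov exponent of a binary chain from a cubic
equation, and good numerical agreement has been reported for Gaussian disorder
\cite{ABH}. The new result is a proof that the approximation is never wrong by
more than a universal factor (Theorem~\ref{t1}). This covers band edges,
impurity bands, band-center anomalies \cite{KW}, and heavy-tailed distributions.
To the author's knowledge, no such two-sided estimate has been given before.

The two exponents are first compared through a quadratic bound on the scattering
by one site. An exact integral for the Lyapunov exponent then gives the lower
bound. A separate argument shows that the CPA is asymptotically exact away from
resonances, however strong the scatterers are (Theorem~\ref{t2}). The results
are finally specialized to the binary chain. All arguments are analytical.

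\section{Model System}

The spring constant and the lattice spacing are set to one. At frequency
$\omega$ the amplitudes satisfy
\begin{equation}
 u_{n+1}=v_nu_n-u_{n-1},\qquad v_n=2-\omega^2m_n .
\end{equation}
The only assumptions are that the $v_n$ are real, independent, identically
distributed, and not constant, and that $\av{\ln(1+|v|)}<\infty$. The Anderson
model is the case $v_n=E-V_n$. The open upper half-plane is denoted by $\HH$, and
\begin{equation}
 U(z)=\av{\ln|v-z|}.
\end{equation}

\subsection{Transfer Matrix Analysis}

Let $T_v=\left(\begin{smallmatrix}v&-1\\1&0\end{smallmatrix}\right)$ and
$\gamma=\lim n^{-1}\ln\|T_{v_n}\cdots T_{v_1}\|\ge0$. Since $\gamma$ refers to
amplitudes, the localization length of Ref.~\onlinecite{SK} is $\xi=1/(2\gamma)$.

Two results of Furstenberg and Kifer \cite{FK} are used. Suppose that independent,
identically distributed unimodular matrices have a finite logarithmic moment and
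no common invariant line. Then:
\begin{itemize}
\item[(a)] $\gamma$ is the average of $\ln(\|Te\|/\|e\|)$ over $T$ and over any
stationary distribution of the direction of $e$.
\item[(b)] $\gamma$ is continuous at this matrix distribution under weak
convergence with $\ln\|T\|$ uniformly integrable.
\end{itemize}
The hypothesis holds here. For $v\ne v'$, the shear $T_vT_{v'}^{-1}$ preserves only
the first coordinate axis, and $T_v$ does not preserve that axis.

The ratio $x=u_{n-1}/u_n$ evolves by $x\mapsto1/(v-x)$. Below, $x$ has a stationary
distribution and is independent of $v$. Applying (a) with the norm
$\|e\|=|e_1-pe_2|$ gives
\begin{equation}
 \gamma=\av{U(x+p)-\ln|1-px|}\qquad\text{for every }p\in\HH ,
 \label{furst}
\end{equation}
where the value at $x=\infty$ is defined by continuity.

\subsection{Effective Medium Analysis}

In the CPA, the half-chains on either side of a site are replaced by a uniform
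medium having a complex ratio $g$. With $G_v=1/(v-2g)$, the self-consistency
condition is
\begin{equation}
 \av{G_v}=G\equiv\frac{g}{1-g^2}.
 \label{cpa}
\end{equation}
It states that $g$ is a critical point of
\begin{equation}
 F(g)=U(2g)-\ln|1-g^2| .
\end{equation}
When Eqn.~\ref{cpa} has a solution $g\in\HH$, the CPA exponent and localization
length are
\begin{equation}
 \Gamma=F(g),\qquad \xi_*=1/(2\Gamma).
 \label{Gamma}
\end{equation}

In general, $\Gamma$ is defined by the usual limit from complex energy. Following
Lloyd \cite{Lloyd}, add to $v$ an independent Cauchy variable of width $\eta>0$.
The result will be called a \emph{broadened} distribution. For $\im z\ge0$,
broadening replaces $z$ by $z+i\eta$ in $U(z)$ and in $\av{1/(v-z)}$.

Equation~\ref{cpa} is the fixed point equation of $\Phi(g)=1/(g+1/\av{G_v})$. For a
broadened distribution, the Cauchy--Schwarz inequality gives
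$\im\av{G_v}\ge(2\im g+\eta)|\av{G_v}|^2$, and hence $\im(1/\Phi)\le-(\im g+\eta)$.
Thus $\Phi$ maps the closed upper half-disk of radius $1/\eta$ continuously into
itself, with values in $\HH$. It therefore has a fixed point $g_\eta\in\HH$. By the
Schwarz lemma this point is unique and $|\Phi'(g_\eta)|<1$, so it depends smoothly
on $\eta$.

Because $g_\eta$ is a critical point, the derivative of the corresponding value
$\Gamma_\eta$ is the partial derivative $\partial_\eta\av{\ln|v-2g-i\eta|}>0$.
Equation~\ref{pos} below shows that $\Gamma_\eta>0$. Hence
\begin{equation}
 \Gamma=\lim_{\eta\downarrow0}\Gamma_\eta
 \label{limit}
\end{equation}
always exists. If Eqn.~\ref{cpa} has a solution $g\in\HH$ at $\eta=0$, then
$g_\eta\to g$ by Hurwitz's theorem, and the two definitions agree.

\section{Cross Section}

Suppose that $g=e^{-\kappa+ik}\in\HH$ solves Eqn.~\ref{cpa}. The imaginary part of
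that equation is the optical theorem of the CPA:
\begin{equation}
 S\equiv\av{|G_v|^2}=\frac{1+|g|^2}{2|1-g^2|^2}.
 \label{ward}
\end{equation}
The reflection amplitude of one site in the effective medium is $\tau=G_v/G-1$.
From Eqns.~\ref{cpa}, \ref{Gamma}, and \ref{ward},
\begin{equation}
 \av\tau=0,\qquad \av{|\tau|^2}=\tfrac12(e^{2\kappa}-1),\qquad
 \Gamma=\kappa-\av{\ln|1+\tau|}.
 \label{tau}
\end{equation}
In particular $\kappa>0$. Put $b=1-|g|^2$. Since
$\Gamma=-\frac12\av{\ln|(1-g^2)G_v|^2}$, Jensen's inequality gives
\begin{equation}
 \Gamma\ge-\tfrac12\ln(1-b/2)\ge b/4 .
 \label{pos}
\end{equation}

For any $z_0\in\HH$, Jensen's inequality also gives
\begin{equation}
 e^{2U(z)}\le e^{2U(z_0)}\av{\frac{|v-z|^2}{|v-z_0|^2}} .
 \label{tilt}
\end{equation}
The right side is quadratic in $z$, and it is finite even when $v$ has no variance.
Reweighting the disorder before averaging is the idea behind constrained
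annealing \cite{Morita,SP}. Two choices of $z_0$ are needed.

The first is $z_0=2g$. Let $w$ and $\Delta$ be the mean and variance of $v$ under the
weight $|G_v|^2/S$. Then $G=(w-2\bar g)S$ and $\Delta+|w-2g|^2=1/S$. Solving with
Eqn.~\ref{ward} gives
\begin{equation}
 w=\frac{4\re g}{1+|g|^2},\qquad
 \Delta=\frac{2b\,|1-g^2|^2}{(1+|g|^2)^2}=2b\left(1-\frac{w^2}{4}\right),
 \label{wD}
\end{equation}
and Eqn.~\ref{tilt} becomes
\begin{equation}
 e^{2U(z)}\le e^{2\Gamma}(1-b/2)\left(|z-w|^2+\Delta\right).
 \label{quad1}
\end{equation}

For the second choice, fix $R>0$, write $\ell(t)=\frac12\ln(1+t^2)$, and let $w$
instead attain the minimum
\begin{equation}
 \Lambda=\min_{w\in\mathbb R}\av{\ell\big((v-w)/R\big)} .
 \label{Lambda}
\end{equation}
At the minimum, $\av{(v-w)/[(v-w)^2+R^2]}=0$. Taking $z_0=w+iR$ gives
\begin{equation}
 e^{2U(z)}\le e^{2\Lambda}\left[(1-\sigma)|z-w|^2+\sigma R^2\right],\qquad
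 \sigma=\av{\frac{(v-w)^2}{(v-w)^2+R^2}}\in(0,1).
 \label{quad2}
\end{equation}
For a host with $w=2\cos k$ and $R=2\sin k$, the quantity $(v-w)^2/R^2$ is the
resistivity $\rho$ of one scatterer. In that case $\sigma$ is the mean cross section
and $2\Lambda=\av{\ln(1+\rho)}$. Below, $R$ will be chosen from the distribution of $x$.

\section{Localization Length}

\begin{theorem}\label{t1}
For every nonconstant distribution of $v$ with $\av{\ln(1+|v|)}<\infty$,
\begin{equation}
 \frac{\Gamma}{570}\le\gamma\le\Gamma+\min\left(\Gamma,\tfrac14\right).
\end{equation}
In particular, $\xi_*/2\le\xi\le570\,\xi_*$.
\end{theorem}

By the continuity property (b) and Eqn.~\ref{limit}, it suffices to treat broadened
distributions. This is assumed in Secs.~\ref{sA}--\ref{sC}. Then $v$ has a bounded
density, and Eqn.~\ref{cpa} has a solution $g\in\HH$. The function $U$ is continuous
and subharmonic in the plane, harmonic in $\HH$, and symmetric about the real axis.

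\subsection{Upper Bound}\label{sA}

A quadratic bound on $e^{2U}$ controls both exponents.

\begin{lemma}\label{l1}
Suppose that $e^{2U(z)}\le A(|z-w|^2+\Delta)$ for all $z$, with $w$ real, and that
$\mu>1$ satisfies
\begin{equation}
 0<\Delta\le\left(\mu-\frac1\mu\right)\left[1-\frac{\mu w^2}{(1+\mu)^2}\right].
 \label{mu}
\end{equation}
Then both $\gamma$ and $\Gamma$ are at most $\frac12\ln(A\mu)$.
\end{lemma}

\emph{Proof.} Increase $\Delta$ until equality holds in Eqn.~\ref{mu}. Put
$a=w/(1+\mu)$ and $r=(1/\mu-a^2)^{1/2}>0$, so that $\Delta=(\mu^2-1)r^2$ and $|a|<1$.
For $p=a+ir$ and real $x$,
\[
 |x+p-w|^2+\Delta=(x-\mu a)^2+\mu^2r^2=\mu|1-px|^2 .
\]
The bound on $\gamma$ now follows from Eqn.~\ref{furst}.

For $z=a+iy$, direct expansion gives
\[
 \mu|1-z^2|^2-|2z-w|^2-\Delta=\mu(y^2-r^2)^2+2(\mu-1)y^2\ge0 .
\]
Thus $F\le\frac12\ln(A\mu)$ on the line $\re z=a$, which separates $-1$ from $1$. It
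remains to find a path from $-1$ to $1$ on which $F\ge\Gamma$.

The function $F$ tends to $+\infty$ at $\pm1$ and to $-\infty$ at infinity, and it is
subharmonic elsewhere. By the maximum principle, each component of the bounded
open set $\Omega=\{F>\Gamma\}$ contains $1$ or $-1$. Since $g$ is a critical point of a
nonconstant harmonic function, at least four sectors meet at $g$, in which
$F-\Gamma$ is alternately positive and negative.

Suppose that two positive sectors were joined by a path in $\Omega$. Reflect the
lower part of the path across the real axis, and then shift the path slightly
upward. This gives a path in $\Omega\cap\HH$. Hence there is a Jordan curve in $\HH$
which passes through $g$ by way of the two sectors and on which $F\ge\Gamma$. A
negative sector lies on each side of this curve near $g$, so its interior
contains points where $F<\Gamma$. This contradicts the minimum principle for the
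harmonic function $F$.

The two sectors therefore belong to different components of $\Omega$, one
containing $1$ and the other $-1$. Joining them through $g$ gives the required
path. $\square$

Apply the lemma to Eqn.~\ref{quad1}. Since $\mu/(1+\mu)^2\le1/4$, Eqn.~\ref{wD} shows
that the choice $\mu-1/\mu=2b$ satisfies Eqn.~\ref{mu}. Therefore
\begin{equation}
 \gamma\le\Gamma+\tfrac12\ln(1-b/2)+\tfrac12\operatorname{arsinh}b\le\Gamma+b/4 .
\end{equation}
Together with $b<1$ and Eqn.~\ref{pos}, this proves the upper bound in
Theorem~\ref{t1}.

\subsection{Statistics}\label{sB}

The lower bound starts from the exact representation
\begin{equation}
 2\gamma=\av{D(v-v')},\qquad
 D(\delta)=\int_0^\infty(1-\cos\delta s)\left|\av{e^{isx}}\right|^2\frac{ds}{s},
 \label{rep}
\end{equation}
where a prime denotes an independent copy. Representations of this kind are due
to Pastur; see Sec.~14.A of Ref.~\onlinecite{PF} and, for lattices,
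Ref.~\onlinecite{PS}. A derivation is included for completeness.

The variable $z=v-x$ has a bounded density, and $1/z$ is distributed as $x$. It
follows that $\ln|z|$, $\ln|z-z'|$, and $\ln|x-x'|$ are integrable.
Equation~\ref{furst} reduces to $\gamma=\av{\ln|z|}$, and the identity
$|1/z-1/z'|=|z-z'|/|zz'|$ gives
\[
 2\gamma=\av{\ln|z-z'|}-\av{\ln|x-x'|}.
\]
Replace each $\ln|y|$ by
$\frac12\ln(y^2+\epsilon^2)=\ln\epsilon+\int_0^\infty e^{-\epsilon s}(1-\cos sy)\,ds/s$.
The difference of the two averages becomes
\[
 \int_0^\infty e^{-\epsilon s}\av{1-\cos s(v-v')}\left|\av{e^{isx}}\right|^2\frac{ds}{s}.
\]
Monotone convergence as $\epsilon\downarrow0$ gives Eqn.~\ref{rep}.

The integral $D$ is large when $x$ is concentrated. Define
\begin{equation}
 Q(R)=\max_{x_0\in\mathbb R}\av{\frac{R^2}{R^2+(x-x_0)^2}} .
\end{equation}
This function is continuous and nondecreasing. Since $x$ has no atoms, it takes
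every value in $(0,1)$.

\begin{lemma}\label{l2}
For all $R>0$ and all real $\delta$,
$\;D(\delta)\ge\dfrac{\pi^2}{30}\,Q(R)^3\,\ell(\delta/R)$.
\end{lemma}

\emph{Proof.} After shifting and rescaling $x$, take $R=1$, $x_0=0$, and $\delta>0$.
Put $q=Q(1)$ and $f(s)=\av{\cos sx}$. For $t\ge1$,
\[
 \int_0^\infty te^{-ts}f(s)\,ds=\av{\frac{t^2}{t^2+x^2}}\ge q .
\]
For $T\ge1$, let $W(s)=e^{-s}+\int_1^Te^{-ts}\,dt$ and $J=\int_0^\infty W\,ds=1+\ln T$.
Then $\int_0^\infty Wf\,ds\ge qJ$. The function $W$ decreases from $W(0)=T$, and
$sW(s)\le\beta$, where $\beta=1$ in general and $\beta=1/e$ when $T=1$.

For $y\ge0$, let $M(y)$ be the maximum of $f-yf^2$ over $|f|\le1$. It equals $1-y$ for
$y\le1/2$ and $1/(4y)$ for $y\ge1/2$. As a function of $1/y$ it is concave and vanishes
at zero, so it is subadditive. Using $1/(1-\cos\theta)=\sum_j2/(\theta-2\pi j)^2$, the
mean $\overline M$ of $M(A(1-\cos\theta))$ over a period satisfies, for any $A>0$,
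\[
 \overline M\le\frac1{2\pi}\int_{-\infty}^\infty M(A\theta^2/2)\,d\theta
 =\frac{4}{3\pi\sqrt A}.
\]
The integral of $M(A(1-\cos\theta))-\overline M$ from $0$ to $\theta$ is periodic, and
by symmetry about $\pi$ it never exceeds $\pi\overline M$. Integration by parts then
gives
\[
 \int_0^\infty W(s)\,M\big(A(1-\cos\delta s)\big)\,ds\le\overline M\,(J+\pi T/\delta).
\]
Multiply the inequality $f\le A(1-\cos\delta s)f^2+M(A(1-\cos\delta s))$ by $W$ and
integrate:
\[
 qJ\le A\beta D(\delta)+\frac{4(J+\pi T/\delta)}{3\pi\sqrt A}.
\]
Choosing $A$ so that the last term equals $2qJ/3$ yields
\begin{equation}
 D(\delta)\ge\frac{\pi^2q^3}{12}\,\frac{J^3}{\beta\,(J+\pi T/\delta)^2}.
\end{equation}
It remains to choose $T$ so that the last fraction is at least $\frac25\ell(\delta)$.

For $\delta\ge25$, take $T=\delta/2\pi$. The fraction is
$J^3/(J+\frac12)^2\ge J-1=\ln(\delta/2\pi)$. The difference
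$\ln(\delta/2\pi)-\frac25\ell(\delta)$ is increasing, and at $\delta=25$ it exceeds
$1.38-1.29>0$.

For $\delta\le25$, take $T=1$. Since $e/6.5>2/5$, it suffices to show that
$\ell(\delta)(1+\pi/\delta)^2\le6.5$. On each of $[4,7]$, $[7,20]$, and $[20,25]$, this
follows by evaluating the first factor at the right endpoint and the second at
the left. On $[0,4]$, the inequality $2\ell(\delta)\le\delta^2/\sqrt{1+\delta^2}$ reduces
the claim to $(\delta+\pi)^2\le13\sqrt{1+\delta^2}$. Bound the square root from below by
$(4+3\delta)/5$ on $[0,\frac32]$ and by $(5+12\delta)/13$ on $[\frac32,4]$. The resulting
inequalities hold at the endpoints, and hence throughout by convexity. $\square$

\subsection{Lower Bound}\label{sC}

Choose $R$ so that $Q(R)=2/5$, and take $w$, $\Lambda$, and $\sigma$ from
Eqns.~\ref{Lambda} and \ref{quad2}. Since $w$ is a minimizer,
$\av{\ell((v-v')/R)}\ge\Lambda$. Equation~\ref{rep} and Lemma~\ref{l2} therefore give
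\begin{equation}
 \Lambda\le\frac{60}{\pi^2}\left(\frac52\right)^3\gamma\le95\,\gamma .
 \label{step1}
\end{equation}
It will now be shown that $\Gamma\le6\Lambda$.

If $R^2\le1-w^2/4$, put $\mu_0=1$. Otherwise, by continuity, there is a $\mu_0>1$ that
gives equality in
\begin{equation}
 R^2\le\mu_0\left[1-\frac{\mu_0w^2}{(1+\mu_0)^2}\right].
 \label{mu0}
\end{equation}
Thus Eqn.~\ref{mu0} holds in both cases. Let $\mu=\mu_0/(1-\sigma)$. The bracket is
nondecreasing on $[1,\infty)$, so
\[
 \left(\mu-\frac1\mu\right)\left[1-\frac{\mu w^2}{(1+\mu)^2}\right]
 \ge(\mu-\mu_0)\frac{R^2}{\mu_0}=\frac{\sigma R^2}{1-\sigma}.
\]
Lemma~\ref{l1}, applied to Eqn.~\ref{quad2} with $A=(1-\sigma)e^{2\Lambda}$, gives
\begin{equation}
 \Gamma\le\Lambda+\tfrac12\ln\mu_0 .
 \label{step2}
\end{equation}

If $\mu_0>1$, put $x_0=w/(1+\mu_0)$ and $p=\mu_0x_0+iR$. Equality in Eqn.~\ref{mu0}
means that $|p|^2=\mu_0$. Hence
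\[
 |x+p-w|^2=(x-x_0)^2+R^2,\qquad |1-px|^2=\mu_0\left[(x-x_0)^2+R^2/\mu_0^2\right].
\]
Because $|x+p-w|\ge R$, Eqn.~\ref{quad2} gives $U(x+p)\le\Lambda+\ln|x+p-w|$.
Substituting into Eqn.~\ref{furst},
\begin{equation}
 0\le\gamma\le\Lambda-\tfrac12\ln\mu_0
 +\int_{R/\mu_0}^R\av{\frac{t^2}{t^2+(x-x_0)^2}}\frac{dt}{t}
 \le\Lambda-\left(\tfrac12-\tfrac25\right)\ln\mu_0 .
\end{equation}
Thus $\frac12\ln\mu_0\le5\Lambda$ in both cases. Equations~\ref{step2} and \ref{step1}
now give $\Gamma\le6\Lambda\le570\gamma$, which completes the proof of
Theorem~\ref{t1}.

Lemma~\ref{l2} also makes the uniform positivity of Ref.~\onlinecite{PS} explicit for
independent sites. The averages of $1/(1+x^2)$ and $1/[1+(v-x)^2]$ sum to one, and
each is at most $Q(1)$. Hence $Q(1)\ge1/2$, and
\begin{equation}
 \gamma\ge\tfrac1{100}\av{\ln\left[1+(v-v')^2\right]}.
\end{equation}
By Fatou's lemma this remains true without broadening.

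\subsection{Strong Scatterers}

The next result assumes that the effective wave is weakly damped. It places no
restriction on the strength of the individual scatterers.

\begin{theorem}\label{t2}
There is a universal constant $C$ with the following property. Suppose that
$g=e^{-\kappa+ik}\in\HH$ solves Eqn.~\ref{cpa}, and that for some integer $N\ge2$,
\begin{equation}
 |\sin nk|\ge N^3\kappa\qquad(1\le n\le N).
 \label{nonres}
\end{equation}
Then $|\gamma/\Gamma-1|\le C(\ln N)/N$.
\end{theorem}

The proof uses the harmonics of a reflection phase, as in
Refs.~\onlinecite{PF,SB,LT}. The additional step is to control the logarithmic
singularity of a nearly opaque scatterer.

\emph{Proof.} By Theorem~\ref{t1}, $N$ may be assumed large. All constants below are
universal. Put $\epsilon=\kappa/\sin k\le N^{-3}$ and $\zeta=(g-x)/(g^{-1}-x)$. Since
$\tau=(g+g^{-1}-v)/(v-2g)$, one finds
\begin{equation}
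 1+\tau\zeta=(1+\tau)\,\frac{v-g-x}{g^{-1}-x},\qquad
 1+\tau=\frac{g^{-1}-g}{v-2g}.
 \label{id}
\end{equation}
Equation~\ref{furst} with $p=g$, together with $\av\tau=0$, gives
\begin{equation}
 \gamma-\Gamma=\av{I(\tau)},\qquad
 I(\alpha)=\av{\ln|1+\alpha\zeta|-\re(\alpha\zeta)}_x .
 \label{diff}
\end{equation}

The relations $|g^{-1}-\bar g|=2\sinh\kappa$ and $|v-2g|\ge2\im g$ show that
$|\zeta|=1+O(\epsilon)$, and that $|\tau|$ and $|1+\tau|$ are at most $1+O(\epsilon)$. Also,
$|v-g-x|\ge\im g$ and
\[
 |g^{-1}-x|\le|v-g-x|+\frac{|\tau|\,|g^{-1}-g|}{|1+\tau|}
 \le|v-g-x|+\frac{3\im g}{|1+\tau|}.
\]
Equation~\ref{id} then yields
\begin{equation}
 |1+\tau\zeta|\ge|1+\tau|^2/5 .
 \label{floor}
\end{equation}

One step along the chain maps $\zeta$ to $g^2(\zeta+d)$, where
$d=-\tau(1-\zeta)^2/(1+\tau\zeta)$. Both $\zeta$ and $\zeta+d$ therefore have modulus
$1+O(\epsilon)$. It follows that $|d|\le C|\tau|$ and $|d+\tau(1-\zeta)^2|\le C|\tau|^2$:
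for $|\tau|\le1/2$ use the formula for $d$, and otherwise use its boundedness. For
$n\le N$, Taylor's theorem gives
\[
 (\zeta+d)^n=\zeta^n-n\tau\zeta^{n-1}(1-\zeta)^2+O(n^2|\tau|^2).
\]
The linear term averages to zero. Stationarity, Eqn.~\ref{tau}, and the bound
$|g^{-2n}-1|\ge2|\sin nk|$ now imply
\begin{equation}
 |\av{\zeta^n}|\le\frac{Cn^2\kappa}{|\sin nk|}\le\frac{Cn^2}{N^3}\qquad(1\le n\le N).
 \label{harm}
\end{equation}

Put $h=4(\ln N)/N$ and $t=1-h$. If $|\alpha|\le1-3h/4$, then $|\alpha\zeta|\le1-h/2$.
Expand in powers of $\alpha\zeta$, using Eqn.~\ref{harm} for $n\le N$ and a geometric
series for $n>N$. This gives
\begin{equation}
 |I(\alpha)|\le\frac{C|\alpha|^2}{N},\qquad
 \av{\frac{1-|\alpha\zeta|^2}{|1+\alpha\zeta|^2}}_x
 =1+2\re\sum_{n\ge1}(-\alpha)^n\av{\zeta^n}\le C .
 \label{series}
\end{equation}
The first estimate covers all sites with $|\tau|\le t$.

For $|\tau|>t$, put $y=\tau\zeta$. Then $h/2\le1-t|y|^2\le5h$, and the identity
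$|1+ty|^2=t|1+y|^2+h(1-t|y|^2)$ gives
\[
 \ln t\le\ln\frac{|1+ty|^2}{|1+y|^2}\le\ln\left(1+\frac{5h^2}{|1+y|^2}\right)
 \le C\big(1+\big|\ln|1+\tau|\big|\big)\frac{h^2}{h^2+|1+y|^2}.
\]
The last step uses $\ln(1+s)\le s$ when $|1+y|\ge h$, and Eqn.~\ref{floor} otherwise. By
the same identity, the final fraction is at most $10h(1-|ty|^2)/|1+ty|^2$. Both parts
of Eqn.~\ref{series}, with $\alpha=t\tau$, then give
$|I(\tau)|\le Ch(1+|\ln|1+\tau||)$.

Let $\chi(\tau)=\frac12(|1+\tau|^2-1)-\ln|1+\tau|\ge0$. The two cases combine to give
$|I(\tau)|\le Ch\,[|\tau|^2+\chi(\tau)]$. Since $\kappa$ is small, Eqns.~\ref{tau} and
\ref{pos} give $\av{|\tau|^2}\le2\kappa\le C\Gamma$ and
$\av\chi=\frac12\av{|\tau|^2}+\Gamma-\kappa\le\Gamma$. Equation~\ref{diff} therefore
gives $|\gamma-\Gamma|\le Ch\Gamma$. $\square$

\section{Concentrated Impurities}

Let the background mass be $1$, and let the impurities have mass $1+m_+$ and
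concentration $0<c<1$. Put $v_0=2-\omega^2$, $v_1=2-\omega^2(1+m_+)$, and
$\tilde v=cv_0+(1-c)v_1$. As in Ref.~\onlinecite{Avgin}, the self-consistency
condition becomes a cubic equation,
\begin{equation}
 2g^3+(\tilde v-2v_0-2v_1)g^2+(v_0v_1+2)g-\tilde v=0 ,
 \label{cubic}
\end{equation}
and the length in Theorem~\ref{t1} is given by
\begin{equation}
 \xi_*^{-1}=(1-c)\ln\left|\frac{v_0-2g}{1-g^2}\right|^2
 +c\ln\left|\frac{v_1-2g}{1-g^2}\right|^2 .
 \label{binary}
\end{equation}
Here $g$ is the root in $\HH$ if there is one. Otherwise it is the unique root in
$(-1,1)$ for which
\begin{equation}
 2\av{(v-2g)^{-2}}\le(1+g^2)/(1-g^2)^2 .
 \label{select}
\end{equation}

To justify the second rule, let $g$ be a limit point of $g_\eta$, so that $|g|\le1$. It
cannot be $\pm1$, because $\Gamma_\eta\ge F(g_\eta)$ and the unbroadened $F$ diverges
there. The left side of Eqn.~\ref{ward} is at least $\av{|v-2g_\eta-i\eta|^{-2}}$. Hence
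$2g\ne v_0,v_1$, and $g$ is a root satisfying Eqn.~\ref{select}. That inequality is
equivalent to $\Phi'(g)\le1$. By the Denjoy--Wolff theorem \cite{Shapiro}, a
holomorphic self-map of $\HH$ other than the identity has at most one boundary
fixed point with this property.

\subsection{Dilute Limit}

Fix $v_0=2\cos k_0$ with $0<k_0<\pi$, and let $\rho=m_+^2\tan^2(k_0/2)$ be the resistivity
of one impurity. Write $F=(1-c)F_0+cF_1$, where $F_j=\ln|(v_j-2g)/(1-g^2)|$.

At $e^{ik_0}$, the function $F_0$ vanishes and has a nondegenerate critical point. At
the same point, $F_1=\frac12\ln(1+\rho)$ and its gradient is $O(\min(1,\sqrt\rho))$. The
second derivatives of $F_1$ are bounded nearby, uniformly in $m_+$. The implicit
function theorem gives $g=e^{ik_0}+O(c\min(1,\sqrt\rho))$, and so
$2\Gamma=c\ln(1+\rho)[1+O(c)]$.

If $k_0/\pi$ is irrational, Eqn.~\ref{nonres} holds for any fixed $N$ once $c$ is small.
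Therefore
\begin{equation}
 \lim_{c\to0}\;\xi\,c\ln(1+\rho)=1\qquad\text{uniformly in }m_+ .
\end{equation}
Schulz-Baldes \cite{SB} proved this law, with a sharper remainder, for impurities of
fixed strength under a Diophantine condition on $k_0$. Here the limit holds for every
irrational $k_0/\pi$, and the cross section may approach one at any rate.

\subsection{Snyder and Kirkpatrick Comparison}

The additive formula of Ref.~\onlinecite{SK} is
\begin{equation}
 \xi_{\rm SK}=\frac1{c\ln(1+\rho)}+\frac1{(1-c)\ln(1+\rho')},
 \label{SK}
\end{equation}
where $\rho'$ is the resistivity of one background mass in a chain of impurities.

First let $\omega\to0$ with the masses fixed, and write $g=1+i\omega z$.
Equation~\ref{cpa} becomes $1-\av m/z^2+O(\omega)=0$. By Rouch\'e's theorem it has a
root $z=\sqrt{\av m}+O(\omega)$, uniformly in $c$. Hence
\[
 k=\omega\sqrt{\av m}+O(\omega^2),\qquad \kappa=O(\omega^2),\qquad
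 \tau=\frac{i\omega(m-\av m)}{2\sqrt{\av m}}\,[1+O(\omega)].
\]
Equation~\ref{tau} gives $2\Gamma=\av{|\tau|^2}[1+O(\omega)]$. Theorem~\ref{t2} applies
with $N$ of order $\omega^{-1/3}$, so that, uniformly in $c$,
\begin{equation}
 \xi=\frac{4}{\omega^2m_+^2}\left(\frac1c+\frac{1+m_+}{1-c}\right)[1+o(1)].
\end{equation}
This is the law of Matsuda and Ishii \cite{MI}. Its two terms are the limiting forms
of the two terms in Eqn.~\ref{SK}, which explains why the additive formula succeeds
at long wavelength.

Now let $\omega\to0$ with $\omega^2(1+m_+)=1$ and with $c\le1/2$ fixed. Waves propagate
in both pure chains, with wavelengths of at least six lattice spacings. In this
limit $\rho\to\infty$, while $\rho'$ tends to a constant larger than $1/4$. Thus
$\limsup\xi_{\rm SK}<9$.

In the coordinates $(u_n,(u_n-u_{n-1})/c)$, the transfer matrix is
$\left(\begin{smallmatrix}1-\varepsilon&c\\-\varepsilon/c&1\end{smallmatrix}\right)$
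with $\varepsilon=\omega^2m$. Its norm is at most $1+c+\varepsilon+\varepsilon/c$, so
$\limsup\gamma\le c+c\ln(3/c)\le c\ln(9/c)$. Consequently,
\begin{equation}
 \liminf_{\omega\to0}\frac{\xi}{\xi_{\rm SK}}\ge\frac1{18\,c\ln(9/c)} .
\end{equation}
The right side diverges as $c\to0$. No analog of Theorem~\ref{t1} can therefore hold
for Eqn.~\ref{SK}.

\subsection{Negative $m_+$}

Light impurities show that some loss of a constant factor in Theorem~\ref{t1} is
unavoidable. Take $m_+=-1/3$ and $\omega^2=9/2$, which is the frequency of the mode
bound to an isolated impurity. Both exponents are unchanged under $v\to-v$, so one
may use $v_0=5/2$ and $v_1=1$. Equation~\ref{cubic} reads
\[
 2(g-\tfrac12)^2(g-2)=\tfrac32c\,(1-g^2).
\]
As $c\to0$, it has a root $g=\frac12+i\sqrt{3c/8}+O(c)$, and hence $\Gamma\to\ln2$.

In the basis $(2,1)$, $(\frac12,1)$, one has $T_{v_0}=\operatorname{diag}(2,\frac12)$ and
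$T_{v_1}=T_{v_0}B$, where
$B=\left(\begin{smallmatrix}0&-1/4\\4&2\end{smallmatrix}\right)$. The chain is a
product of blocks $T_{v_0}^{n_j}B$, in which the spacings $n_j\ge1$ are independent
and geometric with mean $1/c$. An entry of a product of $J$ blocks is a sum of at most
$2^J$ terms, each bounded by $4^J2^{\sum\pm n_j}$. Since $B_{11}=0$, no two consecutive
signs are positive.

The largest exponent is therefore $2X_J-\sum n_j$, where $X_J$ is the largest sum of
nonadjacent spacings. This obeys the standard independent set recursion \cite{GNS}
$X_j=\max(X_{j-1},X_{j-2}+n_j)$, so its increments satisfy $Y_j=\max(0,n_j-Y_{j-1})$.
By lack of memory, $Y_j$ is distributed as $n_j$ when it is positive. The probability
$P_j$ that it is positive satisfies
\[
 P_j=1-P_{j-1}+\frac{1-c}{2-c}\,P_{j-1},
\]
and tends to $(2-c)/(3-c)$. Since $\av{Y_j}=P_j/c$,
\begin{equation}
 \gamma\le c\ln8+\frac{1-c}{3-c}\ln2,\qquad\text{and so}\qquad
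 \limsup_{c\to0}\frac\gamma\Gamma\le\frac13 .
\end{equation}

\section{Conclusion}

The localization length of a harmonic chain with independent masses is fixed, to
within universal factors, by scattering from one site in a self-consistent medium.
The bounds hold at every frequency, concentration, and cross section, and they
apply equally to the one-dimensional Anderson model. For weakly damped nonresonant
waves the estimate is asymptotically exact, even when the individual impurities are
nearly opaque.

For binary disorder, Eqns.~\ref{cubic} and \ref{binary} replace the additive formula.
They agree with it in the dilute limit, and at long wavelength for fixed masses.
They also remain of the correct order where the additive formula fails by an
unbounded factor.

The constants in Theorem~\ref{t1} are not claimed to be optimal. The supremum of
$\xi/\xi_*$ has been shown to lie between $3$ and $570$, and its exact value remains
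open.

\begin{thebibliography}{99}
\bibitem{SK} K.~A. Snyder and T.~R. Kirkpatrick, arXiv:cond-mat/0403701 (2004).
\bibitem{ATAF} P.~W. Anderson, D.~J. Thouless, E.~Abrahams, and D.~S. Fisher,
 Phys. Rev. B \textbf{22}, 3519 (1980).
\bibitem{MI} H.~Matsuda and K.~Ishii, Prog. Theor. Phys. Suppl. \textbf{45}, 56 (1970).
\bibitem{DG} B.~Derrida and E.~Gardner, J. Physique \textbf{45}, 1283 (1984).
\bibitem{PF} L.~Pastur and A.~Figotin, \emph{Spectra of Random and Almost-Periodic
 Operators} (Springer, Berlin, 1992).
\bibitem{CSR} A.~B. Culver, P.~Sathe, and R.~Roy, arXiv:2211.13368 (2022).
\bibitem{ACS} J.~Avron, W.~Craig, and B.~Simon, J. Phys. A \textbf{16}, L209 (1983).
\bibitem{MM} F.~Martinelli and L.~Micheli, J. Stat. Phys. \textbf{48}, 1 (1987).
\bibitem{SB} H.~Schulz-Baldes, arXiv:math-ph/0607027 (2006).
\bibitem{KS} V.~Kostrykin and R.~Schrader, arXiv:math-ph/0005017 (2000).
\bibitem{SVW} C.~Shubin, R.~Vakilian, and T.~Wolff, Geom. Funct. Anal. \textbf{8},
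 932 (1998).
\bibitem{PS} L.~Pastur and M.~Shamis, arXiv:2612.35773 (2026).
\bibitem{Soven} P.~Soven, Phys. Rev. \textbf{156}, 809 (1967).
\bibitem{Taylor} D.~W. Taylor, Phys. Rev. \textbf{156}, 1017 (1967).
\bibitem{Avgin} I.~Avgin, Eur. Phys. J. B (2002), doi:10.1140/epjb/e2002-00276-8.
\bibitem{ABH} I.~Avgin, A.~Boukahil, and D.~L. Huber, arXiv:1003.3002 (2010).
\bibitem{KW} M.~Kappus and F.~Wegner, Z. Phys. B \textbf{45}, 15 (1981).
\bibitem{FK} H.~Furstenberg and Y.~Kifer, Israel J. Math. \textbf{46}, 12 (1983).
\bibitem{Lloyd} P.~Lloyd, J. Phys. C \textbf{2}, 1717 (1969).
\bibitem{Morita} T.~Morita, J. Math. Phys. \textbf{5}, 1401 (1964).
\bibitem{SP} M.~Serva and G.~Paladin, Phys. Rev. Lett. \textbf{70}, 105 (1993).
\bibitem{LT} C.~J. Lambert and M.~F. Thorpe, Phys. Rev. B \textbf{26}, 4742 (1982).
\bibitem{Shapiro} J.~H. Shapiro, \emph{Composition Operators and Classical Function
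 Theory} (Springer, New York, 1993), Chap.~5.
\bibitem{GNS} D.~Gamarnik, T.~Nowicki, and G.~Swirszcz, Random Struct. Algorithms
 \textbf{28}, 76 (2006).
\end{thebibliography}
\end{document}
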